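# The Kim–Pillay theorem for abstract elementary categories without base monotonicity or the existence axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamsma proved that a simple independence relation on an abstract elementary category with amalgamation is given by isi-dividing. He later removed base monotonicity from this theorem, at the price of an extra hypothesis on the category, the existence axiom. We prove a Kim–Pillay theorem that needs neither assumption. In particular, there is always at most one NSOP₁-like independence relation. In the simple case we also strengthen the original theorem from isi-sequences to arbitrary sequences. Two examples show that our theorem applies where the existence axiom fails, and that its union axiom cannot be dropped.

## 1. Introduction

### Previous results

Kim and Pillay [KP] proved that an independence relation with the standard properties of forking in a simple theory must be non-forking. Beyond first-order logic, uniqueness of stable independence was proved in [BGKV] and [LRV]. For abstract elementary categories (AECats) with the amalgamation property (AP), the best previous results are the following.

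* A simple independence relation is non-isi-dividing (Kamsma [K1, Theorem 1.1]; see also [K2, Theorem 1.2]).
* An NSOP₁-like independence relation, which need not satisfy base monotonicity, is given by long Kim-dividing, **provided that the category satisfies the existence axiom** for isi-forking [K2, Theorem 1.1]. Without that axiom, two NSOP₁-like relations are known to agree if one of them is simple [K2, Theorem 1.3].
* The existence axiom holds if the category has a weakly stable independence relation (Kamsma and Rosický [KR1]). In general it remains a hypothesis of the canonicity theorem, as stated in [KR2, Section 2].

The axiom is a real restriction: Mutchnik [Mu] constructed a first-order NSOP₁ theory in which existence for forking fails.

### New results

We define *generic dividing* (Definition 2.3) in terms of the category alone. We also define *Kim–Pillay relations* by axioms (I1)–(I6) (Definition 2.1). These include the simple relations of [K1] and the NSOP₁-like relations of [K2].

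**Theorem A.** *Let $\downarrow$ be a Kim–Pillay relation over a base class $\mathcal B$ in any AECat with AP. Let $a,b,c$ represent subobjects $A,B,C$ of a model, with $C\in\mathcal B$. Then*
$$A\downarrow_C B\iff \operatorname{gtp}(a,b,c)\text{ does not generically divide over }C.$$
*Moreover, $\downarrow$ is contained in every relation over $\mathcal B$ that satisfies (I1)–(I4). In particular, there is at most one NSOP₁-like independence relation over $\mathcal B$.*

The theorem applies, for example, to relations over arbitrary sets in first-order, positive and continuous theories.

Under the hypotheses of the original theorem we also get a stronger conclusion.

**Theorem B.** *Let $\downarrow$ be simple in the sense of [K1] or [K2], let $C$ be in its base class, and let $p=\operatorname{gtp}(a,b,c)$. The following are equivalent.*

1. *$A\downarrow_C B$.*
2. *For arbitrarily large regular $\lambda$, every sequence $(b_i)_{i<\lambda}$ of realisations of the type of $b$ over $C$ has a stationary set of indices along which $p$ is consistent.*
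3. *$p$ does not long divide over $C$.*
4. *$p$ does not isi-divide over $C$.*

The equivalence of (1) and (4) is Kamsma's theorem. The new implication is (1)⇒(2).

**Theorem C.**

1. *There is an abstract elementary class (AEC) with AP that has an NSOP₁-like independence relation but fails the existence axiom.*
2. *There is an AEC with AP and two distinct relations $\downarrow^0,\downarrow^1$ such that $\downarrow^0$ is NSOP₁-like and $\downarrow^1$ satisfies all the NSOP₁-like axioms except Union. The relation $\downarrow^1$ satisfies Union for $\aleph_1$-directed systems.*

The existence axiom serves to produce sequences that are independent for all reasonable relations at once. We replace it by Lemma 3.3, which shows that *every* type over a suitable large model has enough independent restrictions to generate an independent sequence. All proofs are in ZFC.

## 2. Definitions

### Conventions

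An *AECat* is a pair $(\mathcal C,\mathcal M)$ of accessible categories, with $\mathcal M$ full in $\mathcal C$, such that $\mathcal M$ has directed colimits, the inclusion preserves them, and all arrows are monomorphisms. The objects of $\mathcal M$ are *models*. We assume AP: every span in $\mathcal M$ can be completed to a commuting square in $\mathcal M$.

A *base class* $\mathcal B$ is an isomorphism-closed class of objects containing all models. The letter $C$ always denotes a member of $\mathcal B$, and $L,M,N,U$ denote models.

Tuples of arrows $\bar x$ into $U$ and $\bar y$ into $U'$ have the same *Galois type*, written $\bar x\equiv\bar y$, if some cospan of models $U\to U''\leftarrow U'$ identifies them. Lower-case letters denote arrows. The corresponding capitals denote their domains or the subobjects they represent. We write $x\equiv_D y$ for $(x,d)\equiv(y,d)$, and similarly with several subscripts.

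We work in an ambient model $U$, which may be replaced by an extension whenever we choose something new. Quantifiers over arrows and models range over all extensions. In transfinite recursions the ambient models form a chain, and we take its colimit at limit stages.

We use the following facts; see [K1, Propositions 3.8, 3.9 and 4.6].

* **Transport.** If $\bar x\equiv\bar y$, then for every $\bar z$ there is $\bar w$ with $(\bar x,\bar z)\equiv(\bar y,\bar w)$.
* If $\bar x\equiv\bar y$, this remains true after adjoining corresponding composites $x_ih$ and $y_ih$. Also, $x_j=x_ih$ implies $y_j=y_ih$.
* Two arrows whose domain is the same model have the same Galois type. This is AP.
* There is only a set of Galois types with given domains.

Call an uncountable regular cardinal $\kappa$ *suitable* if both categories are $\kappa$-accessible and the inclusion preserves $\kappa$-presentable objects. There are arbitrarily large suitable cardinals [K1, Remark 2.8], and each object is $\kappa$-presentable for all large $\kappa$. For suitable $\kappa$ we have the following standard facts [AR].

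* Finitely many $\kappa$-presentable subobjects of a model lie in a $\kappa$-presentable submodel.
* A directed colimit of fewer than $\kappa$ many $\kappa$-presentable models is $\kappa$-presentable.
* Up to isomorphism there is only a set of $\kappa$-presentable models.

A *$\kappa$-chain* is a continuous chain $(M_i)_{i<\kappa}$ of $\kappa$-presentable submodels of the ambient model.

### The axioms

**Definition 2.1.** A relation $A\downarrow_C B$ on subobjects of models, with $C\in\mathcal B$, is a *Kim–Pillay relation* if it satisfies the following.

* **(I1)** It depends only on $\operatorname{gtp}(a,b,c)$, is symmetric in $A$ and $B$, and is preserved when $A$ or $B$ is made smaller.
* **(I2) Existence and extension.** $A\downarrow_C C$. If $A\downarrow_C B$ and $B,C\le N$, there is $a'\equiv_{BC}a$ with $A'\downarrow_C N$.
* **(I3) Transitivity.** If $C\le M$, $A\downarrow_C M$ and $A\downarrow_M B$, then $A\downarrow_C B$.
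* **(I4) Chain local character.** For each object $A$ and all sufficiently large suitable $\kappa$: for every $a:A\to U$ and every $\kappa$-chain in $U$, there is $i<\kappa$ with $A\downarrow_{M_i}M_{i+1}$.
* **(I5) Union.** Let $A\ge C$ be a model, let $\delta$ be a limit ordinal, and let $(M_i)_{i\le\delta}$ be a continuous chain with $C\le M_0$. If $A\downarrow_C M_i$ for all $i<\delta$, then $A\downarrow_C M_\delta$.
* **(I6) Amalgamation.** Suppose $C\le M_0\le M\le N$, $B\le N$, $a\equiv_{M_0}a'$, and
$$B\downarrow_C M,\qquad A\downarrow_C M,\qquad A'\downarrow_C N.$$
Then there is $a^*$ with $a^*\equiv_M a$, $a^*\equiv_{BC}a'$ and $A^*\downarrow_C N$.

In this notation we sometimes write an arrow in place of the subobject it represents.

**Proposition 2.2.** *The simple relations of [K1] and the NSOP₁-like relations of [K2] are Kim–Pillay relations.*

*Proof.* For an NSOP₁-like relation, (I1)–(I3) and (I5) are immediate from the axioms in [K2, Section 4].

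Its Club Local Character says that, for $\kappa$ large relative to $A$ and any model $M$, we have $A\downarrow_{M'}M$ for a club of $\kappa$-presentable submodels $M'\le M$. A $\kappa$-chain is a club in its colimit, and two clubs meet. This gives (I4).

In (I6), the arrows $a,a'$ have the same type over a model containing $C$. They therefore have the same Lascar strong Galois type over $C$, and (I6) follows from the Independence Theorem axiom of [K2].

For a simple relation of [K1], (I1) and (I5) follow directly from the axioms. Properties (I2), (I3) and (I4) follow from Proposition 6.11, Remark 6.4(2) and Proposition 6.12 of [K1], respectively. In the situation of (I6), base monotonicity and monotonicity give
$$B\downarrow_{M_0}M,\qquad A\downarrow_{M_0}M,\qquad A'\downarrow_{M_0}B.$$
Apply 3-amalgamation [K1, Definition 6.7] over $M_0$, using $N$ as the model containing $B$ and $M$. We get $a^*$ with $a^*\equiv_M a$, $a^*\equiv_{BM_0}a'$ and $A^*\downarrow_{M_0}N$. Since $A^*\downarrow_C M_0$, transitivity gives $A^*\downarrow_C N$. ∎

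### Dividing

Let $p=\operatorname{gtp}(a,b,c)$. We say that $p$ is *consistent along* $(b_i)_{i\in I}$ if some $a'$ satisfies $(a',b_i,c)\equiv(a,b,c)$ for all $i\in I$.

Recall from [K1, K2] that $p$ *long divides* over $C$ if, for every sufficiently large regular $\lambda$, there are $b_i\equiv_C b$ for $i<\lambda$ and a regular $\kappa<\lambda$ such that $p$ is inconsistent along every subsequence of size $\kappa$.

It *isi-divides* if these sequences can be chosen to be *isi-sequences*. This means that there is a continuous chain of models $M_i\ge C$ with $B_i\le M_{i+1}$ and $b_i\equiv_{M_i}b_j$ for $i\le j$.

For our notion, a *$\kappa$-sequence in $b$ over $C$* is a family $(b_i,M_i)_{i<\kappa}$ such that $(M_i)$ is a $\kappa$-chain, $C\le M_0$, $B_i\le M_{i+1}$ and $b_i\equiv_C b$.

**Definition 2.3.** Let $N\ge C$ and $b^*\equiv_C b$. A $\kappa$-sequence in $b$ over $C$ is *drawn from* $\operatorname{gtp}(b^*/N)$ if for every $i<\kappa$ there is $m_i'$ with
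$$M_i'\le N\quad\text{and}\quad (b_i,m_i)\equiv_C(b^*,m_i').$$

The type $p$ *generically divides over $C$* if the following holds for all sufficiently large suitable $\kappa$:

> For every model $N\ge C$ there is $b^*\equiv_C b$ such that $p$ is inconsistent along every $\kappa$-sequence drawn from $\operatorname{gtp}(b^*/N)$.

For comparison, let $q$ be a global $C$-invariant type in a first-order theory, and let $b^*$ realise $q|N$. Every sequence drawn from $\operatorname{gtp}(b^*/N)$ is then a Morley sequence in $q$. So Definition 2.3 is a version of Kim-dividing [KaRa] that does not ask for an invariant or non-forking extension.

## 3. Independent sequences are unavoidable

In this section $\downarrow$ is only assumed to satisfy (I1)–(I4). Call a $\kappa$-sequence $(b_i,M_i)$ over $C$ *independent* if $B_i\downarrow_C M_i$ for all $i$. Say that a suitable $\kappa$ is *large for* an object if it is above the threshold that (I4) gives for that object.

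The first two lemmas are standard parts of the Kim–Pillay argument.

**Lemma 3.1.** *If $\kappa$ is suitable and $D,C$ are $\kappa$-presentable, there is an independent $\kappa$-sequence in $d$ over $C$.*

*Proof.* Start with a $\kappa$-presentable $M_0\ge C$. Given $M_i$, use (I2) to find $d_i\equiv_C d$ with $D_i\downarrow_C M_i$. Choose a $\kappa$-presentable $M_{i+1}\ge M_i,D_i$. Take colimits at limit stages. ∎

**Lemma 3.2.** *Let $\kappa$ be large for $A$, and let $(d_i,M_i)_{i<\kappa}$ be an independent $\kappa$-sequence over $C$. For every $a:A\to U$ there is $i$ with $A\downarrow_C D_i$.*

*Proof.* Choose $i$ with $A\downarrow_{M_i}M_{i+1}$. By (I1), $D_i\downarrow_{M_i}A$. Since $D_i\downarrow_C M_i$, transitivity gives $D_i\downarrow_C A$. Apply symmetry. ∎

We now apply this to sequences of *models*, treating all $\kappa$-presentable models at once. Passing to one member of a long independent sequence is also a device in the stable canonicity proofs of [BGKV, LRV]. Part (1) below is analogous to the principle "forking implies quasi-dividing" of [CK].

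**Lemma 3.3.** *Let $\kappa$ be large for $B$, with $B$ and $C$ both $\kappa$-presentable. There is a model $N\ge C$ such that the following hold for every $b^*\equiv_C b$.*

1. *For every $\kappa$-presentable model $M\ge C$ there is $m'\equiv_C m$ with $M'\le N$ and $B^*\downarrow_C M'$.*
2. *For every $\kappa$-presentable model $M_0\ge C$ there is an independent $\kappa$-sequence drawn from $\operatorname{gtp}(b^*/N)$ whose chain starts with $M_0$.*

*Proof.* Up to isomorphism of the domain of $m$, there is only a set of types $\operatorname{gtp}(m,c)$ with $M\ge C$ a $\kappa$-presentable model. Go through these types one at a time. For each, realise it over $C$ by some $m$, and use Lemma 3.1 to build an independent $\kappa$-sequence in $m$ over $C$. Let $N$ be the ambient model at the end of this recursion.

(1) Given $m$, the model $N$ contains an independent $\kappa$-sequence in $m$ over $C$. Since $\kappa$ is large for $B$, Lemma 3.2 shows that $B^*$ is independent over $C$ from one of its terms. Take that term as $m'$.

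(2) Suppose $M_i$ has been chosen. By (1) there is $m_i'\equiv_C m_i$ with $M_i'\le N$ and $B^*\downarrow_C M_i'$. By transport there is $b_i$ with
$$(b_i,m_i,c)\equiv(b^*,m_i',c).$$
Then $b_i\equiv_C b$ and $B_i\downarrow_C M_i$. Choose a $\kappa$-presentable $M_{i+1}\ge M_i,B_i$, and take colimits at limit stages. ∎

**Lemma 3.4.** *If $A\downarrow_C B$ fails, then $p=\operatorname{gtp}(a,b,c)$ generically divides over $C$.*

*Proof.* Let $\kappa$ be large for $A$, and let $N\ge C$. By (I2), choose $b^*\equiv_C b$ with $B^*\downarrow_C N$. By (I1), every $\kappa$-sequence drawn from $\operatorname{gtp}(b^*/N)$ is independent.

If some $a'$ realised $p$ along such a sequence, Lemma 3.2 would give $A'\downarrow_C B_i$ for some $i$. Invariance would then give $A\downarrow_C B$. ∎

## 4. Proof of Theorem A

Now let $\downarrow$ be a Kim–Pillay relation. The next lemma adapts the induction in [K1, Section 7]. It does not use base monotonicity, and it does not assume that Galois types are determined by their restrictions.

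**Lemma 4.1.** *Suppose $A\downarrow_C B$. Let $\delta$ be a limit ordinal, let $(M_i)_{i<\delta}$ be a continuous chain with $C\le M_0$, and let $S\subseteq\delta$. Suppose that for all $i,j\in S$,*
$$b_i\equiv_C b,\qquad B_i\le M_{i+1},\qquad B_i\downarrow_C M_i,\qquad b_i\equiv_{M_0}b_j.$$
*Then $\operatorname{gtp}(a,b,c)$ is consistent along $(b_i)_{i\in S}$.*

*Proof.* By symmetry, extension and transport, there is a model $A^+\ge A,C$ with $A^+\downarrow_C B$. It suffices to prove the lemma for $A^+$. So assume that $A$ is a model containing $C$.

We may assume that $S$ is nonempty. Fix $j\in S$. By transport and extension there is $a_0$ with
$$(a_0,b_j,c)\equiv(a,b,c),\qquad A_0\downarrow_C M_{j+1}.$$

**Claim.** For every $b'\equiv_{M_0}b_j$ and every model $N$, there is $a'\equiv_{M_0}a_0$ with $(a',b',c)\equiv(a,b,c)$ and $A'\downarrow_C N$.

To see this, use transport to find $a''$ and $l$ with
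$$(a'',l,b',m_0)\equiv(a_0,m_{j+1},b_j,m_0).$$
Then $B',M_0\le L$ and $A''\downarrow_C L$. By extension and monotonicity there is $a'\equiv_L a''$ with $A'\downarrow_C N$. This proves the claim.

Let $M_\delta=\operatorname{colim}_{i<\delta}M_i$. For $i\in S$ write $b_i=m_{i+1}h_i$. We construct arrows $f_i:M_i\to U$ for $i\le\delta$, commuting with the chain maps, such that:

* $f_0=m_0$;
* $A_0\downarrow_C f_i$;
* $(a_0,f_{i+1}h_i,c)\equiv(a,b,c)$ whenever $i\in S$.

At a limit stage, the universal property of the colimit defines $f_i$, and (I5) gives $A_0\downarrow_C f_i$.

Suppose $f_i$ has been constructed. Since $M_i$ is a model, $m_i\equiv f_i$. By transport there is $g$ with $(m_i,m_{i+1})\equiv(f_i,g)$. In particular, $g$ extends $f_i$. We now find $a^*$ with
$$(a^*,f_i)\equiv(a_0,f_i)\quad\text{and}\quad A^*\downarrow_C g.\tag{$*$}$$

If $i\notin S$, this is extension.

If $i\in S$, put $b'=gh_i$. Since $f_i$ restricts to $m_0$, we have
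$$(b',f_i,m_0,c)\equiv(b_i,m_i,m_0,c).$$
Thus $B'\downarrow_C f_i$ and $b'\equiv_{M_0}b_j$. Let $M$ and $N$ be the submodels represented by $f_i$ and $g$. Take $a'$ from the claim and apply (I6) to $a_0$, $a'$ and $B'$. This gives $a^*$ satisfying $(*)$ and also $(a^*,gh_i,c)\equiv(a,b,c)$.

In either case, use transport to choose $f_{i+1}$ with
$$(a^*,f_i,g)\equiv(a_0,f_i,f_{i+1}).$$
This arrow extends $f_i$. It has the other required properties because $c$ factors through $f_i$.

Finally, $f_\delta\equiv m_\delta$, so there is $\tilde a$ with $(\tilde a,m_\delta)\equiv(a_0,f_\delta)$. Restricting, we obtain for every $i\in S$
$$(\tilde a,b_i,c)\equiv(a_0,f_{i+1}h_i,c)\equiv(a,b,c).\qquad∎$$

**Proof of Theorem A.** One direction is Lemma 3.4. For the other, suppose $A\downarrow_C B$, put $p=\operatorname{gtp}(a,b,c)$, and fix a model $M_0\ge C$. Let $\kappa$ be any suitable cardinal such that:

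* $\kappa$ is large for $B$;
* $B$, $C$ and $M_0$ are $\kappa$-presentable;
* there are fewer than $\kappa$ Galois types with domains $(B,M_0)$.

All sufficiently large suitable cardinals have these properties. Take $N$ from Lemma 3.3, and let $b^*\equiv_C b$ be arbitrary.

By Lemma 3.3(2), there is an independent $\kappa$-sequence $(b_i,M_i)_{i<\kappa}$ drawn from $\operatorname{gtp}(b^*/N)$ and starting with $M_0$. Since $\kappa$ is regular, there is $S\subseteq\kappa$ of size $\kappa$ on which the type of $b_i$ over $M_0$ is constant. By Lemma 4.1, $p$ is consistent along $(b_i)_{i\in S}$.

Enumerate $S$ increasingly as $(i_\alpha)_{\alpha<\kappa}$, and put $j_\alpha=\sup_{\beta<\alpha}(i_\beta+1)$. The map $\alpha\mapsto j_\alpha$ is continuous, and $j_\alpha\le i_\alpha<j_{\alpha+1}$. Hence $(b_{i_\alpha},M_{j_\alpha})_{\alpha<\kappa}$ is a $\kappa$-sequence. It is drawn from $\operatorname{gtp}(b^*/N)$, as we see by restricting $m'_{i_\alpha}$ to $M_{j_\alpha}$. The type $p$ is consistent along it. Since $b^*$ was arbitrary, $p$ does not generically divide over $C$.

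Now let $\downarrow'$ satisfy (I1)–(I4) over $\mathcal B$. If $A\downarrow_C B$, then $p$ does not generically divide, so $A\downarrow'_C B$ by Lemma 3.4 applied to $\downarrow'$. Uniqueness of NSOP₁-like relations follows from Proposition 2.2. ∎

Kamsma and Rosický formulate independence in terms of commuting squares. The result holds in that form too.

**Corollary 4.2.** *An accessible category with directed colimits, all of whose arrows are monomorphisms, has at most one NSOP₁-like independence relation on commuting squares in the sense of [KR1].*

*Proof.* The existence of such a relation implies AP. By [KR1, Remark 2.10], the relation determines, and is determined by, a relation on subobjects. The latter satisfies the NSOP₁-like axioms of [K2], except that Union is only asserted when both sides contain the base. That form of Union implies (I5), so the proof of Proposition 2.2 applies. Now use Theorem A. ∎

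In particular, the relations constructed from locally finitely multipresentable categories in [KR1, Theorem 1.3] are canonical. This is the one case among the four main constructions of that paper that is not covered by [KR1, Corollary 1.5].

## 5. Proof of Theorem B

The implications (2)⇒(3)⇒(4) are immediate from the definitions. The implication (4)⇒(1) is part of [K1, Theorem 1.1] and [K2, Theorem 1.2]. We prove (1)⇒(2).

By the local character axiom of either paper, there is a suitable $\theta$ with the following properties: $B$ and $C$ are $\theta$-presentable, and for every $b':B\to U$ and every $M\le U$ there is a $\theta$-presentable $D\le M$ with $B'\downarrow_D M$.

Let $\chi\ge\theta$ be any cardinal that bounds the number of Galois types with domains $(B,M)$, for all $\theta$-presentable models $M$. Put $\lambda=(2^\chi)^+$, and let $b_i\equiv_C b$ for $i<\lambda$.

By induction on $|s|$, choose $\theta$-presentable submodels $L_s$ for finite $s\subseteq\lambda$ such that
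$$C\le L_\emptyset,\qquad B_i\le L_{\{i\}},\qquad L_s\le L_t\ \text{ for }s\subseteq t.$$
For arbitrary $u\subseteq\lambda$, let $L_u$ be the colimit of the $L_s$ with $s\subseteq u$ finite. The assignment $u\mapsto L_u$ takes directed unions to colimits, and $L_u$ is $\theta$-presentable when $|u|<\theta$. We identify each ordinal with its set of predecessors, so $B_i\le L_{i+1}$.

Let $i<\lambda$ have cofinality $\theta$. The model $L_i$ is the $\theta$-directed colimit of the $L_u$ with $u\subseteq i$ and $|u|<\theta$. By the choice of $\theta$ and base monotonicity, there is such a set $u_i$ with
$$B_i\downarrow_{L_{u_i}}L_i.$$

Each $u_i$ is bounded in $i$. By Fodor's lemma, there is $\gamma<\lambda$ with $u_i\subseteq\gamma$ for stationarily many $i$. There are at most $2^\chi$ subsets of $\gamma$ of size less than $\theta$. So there are a set $u\subseteq\gamma$ and a stationary $S\subseteq\lambda\setminus\gamma$ with $u_i=u$ for all $i\in S$. Put $M=L_u$. After shrinking $S$ to a stationary subset, all $b_i$ with $i\in S$ have the same type over $M$.

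Fix $j\in S$. By (1), transport and extension, there is $a_0$ with $(a_0,b_j,c)\equiv(a,b,c)$ and $A_0\downarrow_C L_{j+1}$. Base monotonicity and monotonicity give $A_0\downarrow_M B_j$.

Apply Lemma 4.1, with base $M$, to the continuous chain $(L_{u\cup i})_{i<\lambda}$. It yields $\tilde a$ with $(\tilde a,b_i,m)\equiv(a_0,b_j,m)$ for all $i\in S$. Since $C\le M$, this arrow realises $p$ along $S$. ∎

## 6. Proof of Theorem C

Both examples are AECs $\mathcal K$, regarded as AECats $(\mathcal K,\mathcal K)$. We allow the empty model; a dummy constant would avoid this. In both, the submodels of a model are the closed sets of a finitary closure operator $\langle-\rangle$.

We define $A\downarrow_C B$ when $C\le A,B$. In general it means $\langle AC\rangle\downarrow_C\langle BC\rangle$. Invariance, symmetry, monotonicity and $A\downarrow_C C$ will be evident. The remaining NSOP₁-like axioms of [K2] are Transitivity, Union for directed systems, Club Local Character, Extension and the Independence Theorem.

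We check the last two, and AP, together. A *horn* consists of models $A,B,D\ge C$ and three *faces*
$$F_{AB}\ge A,B,\qquad F_{AD}\ge A,D,\qquad F_{BD}\ge B,D,$$
in each of which the two indicated submodels are independent over $C$. Independence will imply disjointness over $C$. We may therefore rename elements so that the faces intersect pairwise exactly in $A$, $B$ and $D$. A *filling* is a model $W$ that has the three faces as submodels and satisfies $A\downarrow_C F_{BD}$.

Suppose every horn has a filling.

* Taking $B=D=C$ and $F_{AB}=F_{AD}=A$ gives AP.
* Taking $D=C$ and $F_{AD}=A$ gives Extension.
* Taking the faces to be copies of the ambient model gives the Independence Theorem. Here every base is a model, so Lascar strong Galois types over it are just Galois types.

### 6.1. Forests with ends

This example shares with Mutchnik's [Mu] the idea of putting parametrised structure on a forest.

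A model consists of a set $X$, a forest $(V,E)$, and, for each $x\in X$, a choice of an end in every component of the forest. We code the ends by letting $f_x(v)$ be the neighbour of $v$ in the direction of the chosen end. Equivalently, $f_x(v)$ is always a neighbour of $v$, and for each edge $\{u,v\}$ exactly one of $f_x(u)=v$ and $f_x(v)=u$ holds.

Put $M\le N$ if $M$ is a substructure of $N$ and distinct components of $M$ lie in distinct components of $N$. The submodels are exactly the subsets closed under $(x,v)\mapsto f_x(v)$ and under taking the path between two connected vertices. This is an AEC with countable Löwenheim–Skolem number.

Let $\widehat M$ be the disjoint union of $X$, $V$ and the set of components of $M$. An inclusion $M\le N$ induces an inclusion $\widehat M\subseteq\widehat N$, and this construction preserves directed unions. For $C\le A,B$ define
$$A\downarrow_C B\iff\widehat A\cap\widehat B=\widehat C.$$

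Transitivity and Union are immediate. For Club Local Character, let $\kappa>|A|+\aleph_0$ be regular. The submodels $M_0\le M$ of size less than $\kappa$ that satisfy
$$\widehat{\langle AM_0\rangle}\cap\widehat M=\widehat{M_0}$$
are closed under unions of chains of length less than $\kappa$. They are unbounded, by closing off in $\omega$ steps.

**Filling a horn.** Label components so that the sets $\widehat F$, for the three faces $F$, intersect pairwise exactly in $\widehat A,\widehat B,\widehat D$. For each component label $k$, let $T_k$ be the union of the trees with that label in the faces. We check that $T_k$ is a tree.

* If $k$ occurs in one face, there is nothing to prove.
* If $k$ occurs in exactly two faces, we are gluing two trees along a common nonempty subtree.
* If $k$ occurs in all three, then $k\in\widehat C$. First glue the trees from $F_{AB}$ and $F_{AD}$ along the tree from $A$. The result meets the tree from $F_{BD}$ in the union of the trees from $B$ and $D$. That union is a subtree of both, since its two parts share the tree from $C$.

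Attach a new ray to each $T_k$, so that it has an end. Let $W$ have these trees as its components, and let $X(W)$ be the union of the sets $X(F)$.

If $x$ and $k$ occur in a common face, give $x$ the end of $T_k$ induced by that face. Two such faces induce the same end, because $x$ and $k$ then both occur in their common submodel. Otherwise choose any end.

The faces are now submodels of $W$. Moreover,
$$\widehat A\cap\widehat{F_{BD}}=\widehat A\cap\widehat B=\widehat C.$$
So $W$ is a filling, and $\downarrow$ is NSOP₁-like.

**Failure of the existence axiom.** A type *isi-forks* over $C$ if there is a set of types, with parameters in some extension and each isi-dividing over $C$, such that every realisation of the given type realises one of them. The existence axiom says that no type over a base $C$ isi-forks over $C$ [K2, Section 6].

Let $C$ be empty. Let $A$ consist of one element $x$ of sort $X$. Let $B$ consist of a single edge $\{u,v\}$, with $X(B)$ empty. We claim that $\operatorname{gtp}(a,b,c)$ isi-divides over $C$ for *all* embeddings $a,b$ of these models into a common model.

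After possibly exchanging the names $u$ and $v$, we have $f_x(u)=v$. Given $\lambda$, take the star with centre $u$, leaves $(v_i)_{i<\lambda}$ and empty $X$. Let $b_i$ send $(u,v)$ to $(u,v_i)$, and put
$$M_i=\{u\}\cup\{v_j:j<i\}.$$
For $j\ge i$, exchanging $v_i$ and $v_j$ is an automorphism fixing $M_i$. So this is an isi-sequence. The type is inconsistent along any two of its terms, because $f_{x'}(u)$ has only one value for any $x'$. This proves the claim.

Now fix $b$. The types $\operatorname{gtp}(a,b,c)$ form a set, all of them isi-divide, and every copy of $A$ realises one of them. Thus the type of $A$ over $C$ isi-forks over $C$. This proves Theorem C(1). ∎

### 6.2. Union cannot be dropped

We use colourings to bound the size of certain sets, as in the colouring classes of [KL]. Put $\theta=\beth_2$. A *triple* is a three-element set, and $E(v)$ denotes the set of neighbours of a vertex $v$.

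A model is a graph $M$ together with:

* a set $G(t)\subseteq M$ of size at most $\theta$, for each triple $t$;
* a colour $\chi_v(t)\in\omega$, for each vertex $v$ and each triple $t\subseteq E(v)$ with $v\notin G(t)$.

We require that no four-element subset of $E(v)$ has all four of its triples coloured by $\chi_v$ with the same colour.

The submodels are the subsets closed under $G$, with the induced structure. This is an AEC with Löwenheim–Skolem number $\theta$. Its key property is
$$M\le N,\ v\in N\setminus M\quad\Longrightarrow\quad |E(v)\cap M|\le\theta.\tag{$\dagger$}$$
Indeed, $\chi_v$ colours every triple in $E(v)\cap M$, and the Erdős–Rado theorem gives $\theta^+\to(\aleph_1)^3_{\aleph_0}$.

For $C\le A,B$, a *cross edge* is an edge $\{u,v\}$ with $u\in A\setminus C$ and $v\in B\setminus C$. Define:

* $A\downarrow^0_C B$ if $A\cap B=C$ and there are no cross edges;
* $A\downarrow^1_C B$ if $A\cap B=C$ and, for every such cross edge, both $E(u)\cap B$ and $E(v)\cap A$ are finite.

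Clearly $\downarrow^0$ implies $\downarrow^1$. The two endpoints of a single edge, over the empty model, show that the relations differ.

**Union.** This is clear for $\downarrow^0$. For $\downarrow^1$ it holds along $\aleph_1$-directed systems, because any countable set of neighbours lies in one member of the system.

**Transitivity.** Let $C\le A$ and $C\le M\le N$. Suppose $A\downarrow^\epsilon_C M$ and $\langle AM\rangle\downarrow^\epsilon_M N$. Then $A\cap N=A\cap M=C$. For $\epsilon=0$ there are clearly no cross edges between $A$ and $N$.

For $\epsilon=1$, let $\{u,v\}$ be a cross edge with $u\in A\setminus C$ and $v\in N\setminus C$. The set $E(v)\cap A$ is finite, by the first hypothesis if $v\in M$ and by the second otherwise. If $u$ has a neighbour in $N\setminus M$, then $E(u)\cap N$ is finite by the second hypothesis. Otherwise $v\in M$, and $E(u)\cap N=E(u)\cap M$ is finite by the first.

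**Club Local Character.** Let $\kappa>|A|+\theta$ be regular. Consider the $M_0\le M$ of size less than $\kappa$ such that $\langle AM_0\rangle\cap M=M_0$ and
$$E(u)\cap M\subseteq M_0\quad\text{for all }u\in\langle AM_0\rangle\setminus M.$$
They are closed under unions of chains of length less than $\kappa$. They are unbounded, by $(\dagger)$ and closing off in $\omega$ steps. Each satisfies $A\downarrow^0_{M_0}M$, and hence $A\downarrow^1_{M_0}M$.

**Filling a horn.** Take a horn for $\downarrow^\epsilon$. Let $W$ be the union of the faces, with only the edges that they already contain.

For a triple $t$ contained in a face, keep the given $G(t)$. For any other triple, let $G(t)$ be the set of all its common neighbours in $W$. We must check that this set has size at most $\theta$. For each face $F$, choose $u\in t\setminus F$. Every neighbour of $u$ in $F$ lies in $F\cap F'$ for some face $F'$ containing $u$. By $(\dagger)$ applied to $F\cap F'\le F'$, there are at most $\theta$ such neighbours.

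To define the colours we use the following observation.

> Suppose $F$ is a face, $s\subseteq E(v)\cap F$, and $s\cup\{v\}$ lies in no face. Then, up to permuting $A,B,D$, we have $v\in A\setminus C$ and $F=F_{BD}$, and $s$ meets both $B\setminus C$ and $D\setminus C$. Moreover, $\epsilon=1$ and $E(v)\cap F$ is finite.

Indeed, $v\notin F$. If $v$ belonged to only one face, that face would contain all its neighbours. So $v$ belongs to both of the other faces, say $v\in A\setminus C$. Then $E(v)\cap F\subseteq B\cup D$, while $s$ is contained in neither $B$ nor $D$. Thus $v$ has cross edges to both $B$ and $D$. This forces $\epsilon=1$, and makes $E(v)\cap B$ and $E(v)\cap D$ finite.

Now let $t\subseteq E(v)$ be a triple with $v\notin G(t)$. By the definition of $G$, it lies in a face $F$. If $t\cup\{v\}$ lies in a face, keep the colour given there. Otherwise call $t$ *new for $v$*. By the observation, $F$ is then the unique face omitting $v$, and $E(v)\cap F$ is finite. We can therefore give each new triple a colour that $\chi_v$ assigns to no other triple in $E(v)\cap F$.

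Suppose a four-element set $s\subseteq E(v)$ were monochromatic. Each of its four triples is coloured, and so lies in one of the three faces. Two of them lie in the same face, which then contains $s$. The set $s\cup\{v\}$ lies in no face, since the faces are models. By the observation, $s$ contains a triple that is new for $v$. Its colour differs from those of the other three, a contradiction.

So $W$ is a model, and the faces are submodels of it. It remains to check that $A\downarrow^\epsilon_C F_{BD}$. We have $A\cap F_{BD}=C$, and every cross edge joins some $u\in A\setminus C$ to some $v\in(B\cup D)\setminus C$. For $\epsilon=0$ there are no such edges.

For $\epsilon=1$, say $v\in B\setminus C$. Then $E(v)\cap A$ and $E(u)\cap B$ are finite. The set $E(u)\cap D$ is either finite or contained in $C\subseteq B$. Hence $E(u)\cap F_{BD}$ is finite.

Thus every horn has a filling, for both relations. This proves Theorem C(2). ∎

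This example concerns Theorem A. It does not decide whether Union can be omitted when base monotonicity is assumed.
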